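\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}

\begin{document}

\title{The Conjugacy Problem and Higman Embeddings:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ol'shanskii and Sapir proved that every finitely generated
recursively presented group $G$ has a Frattini embedding into a
finitely presented group $H$ whose conjugacy problem is Turing
equivalent to that of $G$. We deduce this theorem in a few pages
from the classical Higman embedding theorem. The group $H$ is
assembled from $G$ and copies of one small cancellation group by
direct and amalgamated products. No machines or diagrams are used.
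\end{abstract}

\tableofcontents

\section{Introduction}

By Higman's theorem of 1961 \cite{Hi}, the finitely generated
subgroups of finitely presented groups are exactly the finitely
generated recursively presented groups. It is natural to ask which
algorithmic properties survive such an embedding. For the word
problem the answer came early: its Turing degree can be preserved
(Clapham \cite{Cla}, Valiev \cite{Va}).

The conjugacy problem is less stable. Its solvability is not
preserved on passing between a group and a subgroup of index 2
\cite{CM,GK}. There are also finitely presented groups with solvable
word problem which do not embed into any finitely generated group
with solvable conjugacy problem (Darbinyan \cite{Da}). Collins asked
in \cite[Problem 5.22]{KT} for a Higman embedding preserving the
degree of the conjugacy problem, and explained in \cite{Col} why the
classical constructions fail. The problem was solved by Ol'shanskii
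and Sapir \cite{OS}.

A subgroup $G\le H$ is {\em Frattini embedded} if distinct conjugacy
classes of $G$ lie in distinct conjugacy classes of $H$. We give a
new proof of the two main results of \cite{OS}.

\begin{theo}[Ol'shanskii, Sapir]\label{t1}
The conjugacy problem in a finitely generated group $G$ is solvable
exactly when $G$ admits a Frattini embedding into a finitely
presented group with solvable conjugacy problem.
\end{theo}

\begin{theo}[Ol'shanskii, Sapir]\label{t2}
Every finitely generated recursively presented group $G$ admits a
Frattini embedding into a finitely presented group $H$ such that the
conjugacy problems in $G$ and $H$ have the same Turing degree.
\end{theo}

The converse direction is immediate. If a finitely generated group
$G$ is Frattini embedded into any finitely presented group $H$, then
$G$ is recursively presented, and its conjugacy problem reduces to
that of $H$.

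The only earlier proof known to us is the original one, which fills a
memoir of 133 pages. It combines two $S$-machines with
Baumslag--Solitar relations and analyzes annular diagrams over the
resulting presentation. It also relies on the Clapham--Valiev
refinement of Higman's theorem and on Makanin's algorithm for
equations in free groups. Wagner's malnormal Higman embedding
\cite{Wa} is based on a further development of $S$-machines.

We use Higman's theorem once, in its original form, and assume
nothing about the group it provides; that group may have unsolvable
word problem. The other quoted results are textbook facts about
amalgamated products and small cancellation groups, together with the
algorithms for conjugacy and centralizers in hyperbolic groups. They
are stated in Section \ref{prelim}.

Let us describe the idea. Say that a finitely generated group $L$
{\em covers} $G$ if there is an epimorphism $\phi\colon L\to G$ whose
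kernel is the normal closure of a finite set. This relation is
transitive. If such an $L$ lies in a finitely presented group $P$,
then the amalgamated product
\begin{equation}\label{H}
H=P*_L(P\times G),\qquad l=(l,\phi(l))\quad (l\in L),
\end{equation}
is finitely presented. This is a variant of Higman's ``rope trick''
(see \cite[Lemma IV.7.6]{LS} and \cite{FZ}). The classical choice is
a double $L=F*_RF$ of a free group along a normal subgroup, with
$\phi$ killing the second factor. The difficulty is to choose $P$.

\medskip

{\bf Example 1.} Suppose that $p\in P\setminus L$ centralizes a
subgroup $L_0\le L$ with $\phi(L_0)=G$, and let $g_1,g_2\in G$.
Conjugating $pg_1pg_2$ by $l\in L_0$ has the effect of conjugating
both $g_1$ and $g_2$ by $\phi(l)$. So we meet the simultaneous
conjugacy problem in $G$, which may be unsolvable when the ordinary
one is solvable. This is the obstacle described in \cite{Col} and in
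\cite[Section 1]{OS}.

\medskip

{\bf Example 2.} Suppose that $F$ lies in a finitely presented group
$\Gamma$, and that $R=F\cap N$ for a finitely generated normal
subgroup $N$ of $\Gamma$. The Rips construction provides such groups.
Then $F*_RF$ lies in the finitely presented group $\Gamma*_N\Gamma$.
But the two copies $f_1,f_2$ of an element $f\in F$ act on $N$ in the
same way. So $N$ centralizes all the elements $f_1f_2\iv$, and we are
in the situation of Example 1.

\medskip

Our remedy is to make $F$ malnormal in $\Gamma$ and to put two such
doubles in a row:
$$P=(\Gamma*_N\Gamma)*_F(\Gamma*_N\Gamma).$$
Let $L$ be generated by the copies of $F$ in the first and the last
factors. Again $L=F*_RF$, but now for $p\notin L$ an equation
$lpl'=p'$ with unknowns $l,l'\in L$ determines $l$ modulo $R$. Since
$\phi(R)=1$, it determines $\phi(l)$, and the obstacle disappears.
The remaining ambiguity, an element of $R$, leads to the membership
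problem for cyclic subgroups of $\Gamma/N$. We deal with it in
advance, by covering $G$ with a subgroup of a hyperbolic group.

The groups are constructed in Section \ref{constr}. Section
\ref{rigid} gives a criterion for solvability of the conjugacy
problem in an amalgamated product. In Sections \ref{secD}--\ref{end}
it is applied first to $P$ and then to $H$.

Several ingredients are borrowed. Lemma \ref{rips} is the
construction of Rips \cite{Ri} with routine additions. Lemma
\ref{member} is in the spirit of Higman's benign subgroups, and
doubles of direct products of a similar kind were used by Bridson
\cite{Br1}. The argument of Lemma \ref{normal} is known from the study
of normal subgroups and fibre products of hyperbolic groups
\cite{MM,Br2}. Criteria related to Lemma \ref{criterion} can be found
in \cite{BMR}. To our knowledge, the pair $L\le P$ and its use here
are new.

\section{Preliminaries}\label{prelim}

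Elements of finitely generated groups are given by words, so all
homomorphisms between such groups are computable. Suppose that an
element is known to lie in a given product of finitely generated
subgroups, or to be conjugate to a given element, or to be conjugate
into a given finitely generated subgroup. If the word problem is
solvable, then a corresponding expression or conjugator can be found
by exhaustive search. We do this without comment.

\subsection{Amalgamated products}\label{amal}

Let $Z=X*_EY$. An element of $Z\setminus E$ has a {\em reduced form}
$z_1\dots z_n$, whose {\em syllables} $z_i$ lie alternately in
$X\setminus E$ and $Y\setminus E$. Such a product never lies in $E$.
Any other reduced form $z'_1\dots z'_m$ of the same element has
$m=n$, with $z_i'$ in the same factor as $z_i$, and
\begin{equation}\label{nf}
(z'_1\dots z'_i)\iv z_1\dots z_i\in E\qquad (1\le i\le n).
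\end{equation}
We call $n$ the {\em length} of the element; elements of $E$ have
length 0. An element is {\em cyclically reduced} if its length is at
most 1 or is even.

If subgroups $X_0\le X$ and $Y_0\le Y$ have the same intersection $C$
with $E$, then reduced forms in $X_0*_CY_0$ stay reduced in $Z$, so
$\la X_0,Y_0\ra=X_0*_CY_0$.

Suppose that $X,Y,E$ are finitely generated, and that the word
problem and membership in $E$ are decidable in both factors. Then one
can compute reduced forms and cyclically reduced conjugates, and the
word problem in $Z$ is solvable.

\begin{lemma}[{\cite[Theorem 4.6]{MKS}}]\label{mks}
Let $u,v$ be conjugate cyclically reduced elements of $Z$.

(a) If $u\in X\cup Y$, then $v\in X\cup Y$, and there is a sequence
$u,e_1,\dots,e_k,v$ with $k\ge0$ and $e_i\in E$, in which any two
neighbors are conjugate in $X$ or in $Y$.

(b) If $u$ has a reduced form $z_1\dots z_n$ with $n\ge2$, then $v$
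is conjugate by an element of $E$ to a cyclic permutation of
$z_1\dots z_n$.
\end{lemma}

\subsection{Hyperbolic groups}

In a torsion-free hyperbolic group the conjugacy problem is solvable
and the centralizer of every nontrivial element is infinite cyclic
\cite[Chapter III.$\Gamma$]{BH}. A finite generating set of this
centralizer can be computed \cite[Theorem 2]{BuH}.

\begin{lemma}\label{hyp}
In a torsion-free hyperbolic group one can compute a generator of the
centralizer of any $g\ne1$, and one can decide for any $g,h$ whether
$h\in\la g\ra$.
\end{lemma}

\begin{proof}
Search for a product $z$ of the computed generators such that each of
them is a power of $z$. For the second claim we may assume that
$g\ne 1$ and that $h$ commutes with $g$. Write $g=z^i$, $h=z^j$ and
check whether $i$ divides $j$.
\end{proof}

Consider a finite presentation satisfying the small cancellation
condition $C'(1/18)$, in which no relator is a proper power. Cyclic
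shifts and inverses of relators are also called relators. The group
so presented is torsion-free \cite[Theorem V.10.1]{LS}. By
Greendlinger's lemma \cite[Theorem V.4.4]{LS}, every nonempty reduced
word equal to 1 contains more than $5/6$ of a relator. In particular
Dehn's algorithm applies, so the group is hyperbolic
\cite[Theorem III.$\Gamma$.2.6]{BH}.

Recall that $F\le\Gamma$ is {\em malnormal} if $F\cap\gamma
F\gamma\iv=1$ for all $\gamma\notin F$.

\begin{lemma}\label{rips}
Let $J$ be a finitely generated subgroup of a finitely presented
group $K$. There exist a torsion-free hyperbolic group $\Gamma$, an
epimorphism $\Gamma\to K$ with finitely generated kernel $N$, and a
finitely generated free subgroup $F\le\Gamma$ which is mapped onto
$J$, such that the following hold.

(a) $F$ is malnormal, $F\cap N\ne1$, and membership in $F$ is
decidable.

(b) For $\gamma\in\Gamma\setminus F$ and $\gamma'\in\Gamma$ the
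equation $u\gamma v=\gamma'$ has at most one solution $(u,v)\in
F\times F$. One can decide whether it exists and find it.

(c) One can decide whether an element of $\Gamma$ is conjugate into
$F$.
\end{lemma}

\begin{proof}
Fix a finite presentation of $K$ with nonempty reduced relators. Let
$w_1,\dots,w_m$ be reduced words generating $J$, with $w_1$ empty.
Add new letters $a_1,\dots,a_m,x,y$. Let $t_1,\dots,t_k$ be the list
consisting of the relators of $K$, the words $a_i\iv w_i$, and the
words $z\iv xz$, $z\iv yz$, where $z$ runs over all generators other
than $x,y$ and over their inverses. Define $\Gamma$ by the relators
$$t_j\,xy^{jn+1}xy^{jn+2}\dots xy^{jn+n}\qquad(1\le j\le k).$$
Their lengths are at least $n^2$. No subword $xy^ix$ occurs twice, so
the pieces have length $O(n)$ and no relator is a proper power. Fix
$n\ge4$ so large that $C'(1/18)$ holds. The subgroup $N=\la x,y\ra$
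is normal, $\Gamma/N=K$, and $F=\la a_1,\dots,a_m\ra$ is mapped onto
$J$. Note that $a_1\in N$, and that no relator contains two adjacent
$a$-letters (letters $a_i^{\pm1}$).

Call a reduced word {\em taut} if it does not contain more than $2/3$
of any relator. Let $c$ be the maximal length of a relator. We claim
that
\begin{equation}\label{taut}
|w|\le c|g|\quad\mbox{if a taut word $w$ is equal in $\Gamma$ to a
word $g$.}
\end{equation}
Use induction on $|g|$. We may assume that $w$ is nonempty and $g$ is
reduced. If $w$ and $g$ end with the same letter, cancel it.
Otherwise $wg\iv$ is reduced, so it contains a subword $s$, where
$st$ is a relator and $|t|<|st|/6$. If $s$ lies in $g\iv$, we can
shorten $g$. It cannot lie in $w$. In the remaining case
$s=s_1s_2$, $w=w's_1$ and $g\iv=s_2g'$, where $|s_2|>|st|/6>|t|$
because $w$ is taut. Then $w'$ is equal in $\Gamma$ to the word
$(g')\iv t$, which is shorter than $g$, and $|w|\le|w'|+c$. This
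proves (\ref{taut}).

Reduced words in the $a$-letters are taut. So by (\ref{taut}) the
$a_i$ freely generate $F$, and membership in $F$ is decidable. In
particular $1\ne a_1\in F\cap N$.

Let $\gamma\notin F$. By free reductions, steps of Dehn's algorithm,
and removal of $a$-letters from the ends, we can find a nonempty
reduced word $\kappa$ representing an element of $F\gamma F$, which
neither begins nor ends with an $a$-letter and does not contain more
than half of any relator. For reduced words $u,v$ in the $a$-letters,
the word $u\kappa v$ is taut. So is $u\kappa v\kappa\iv u\iv$ if
$|v|\ge2$. Indeed, a common subword of such a word and a relator $r$
has no adjacent $a$-letters. It therefore consists of a subword of
$\kappa^{\pm1}$ and at most two more letters, and $|r|/2+2\le2|r|/3$.

By (\ref{taut}), every solution of $u\kappa v=\gamma'$ has
$|u|+|v|\le c|\gamma'|$, so all solutions can be listed. Taking
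$\gamma'=\kappa$, we see that $F\cap\kappa F\kappa\iv$ is finite,
hence trivial. This gives malnormality and the uniqueness of
solutions, so (a) and (b) are proved.

Finally, suppose that $g\notin F$ is conjugate into $F$. Then
$g=u\kappa f\kappa\iv u\iv$ for some $u,\kappa$ as above and $1\ne
f\in F$. The reduced word for $f^2$ has length at least 2, so
(\ref{taut}) applied to $g^2$ gives $|u\kappa|\le2c|g|$. Thus only
finitely many conjugators have to be tried, which proves (c).
\end{proof}

\section{The construction}\label{constr}

From now on $G$ is a finitely generated recursively presented group.
No assumption on its word or conjugacy problem is made.

\subsection{An auxiliary group}

\begin{lemma}\label{member}
Let $J_0$ be a finitely generated subgroup of a finitely presented
group $K_0$ with solvable word problem. Then there exist a finitely
presented group $K_1$ and a subgroup $J_1\le K_1$ which covers $J_0$
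and has decidable membership problem.
\end{lemma}

\begin{proof}
Take an epimorphism $f\mapsto\bar f$ from a free group $\Phi$ of
finite rank onto $J_0$. In $\Lambda=\Phi\times K_0$ consider the
subgroups
$$U=\Phi\times1,\qquad V=\{(f,\bar f)\mid f\in\Phi\},\qquad S=U\cap
V.$$ Membership in $U$ and in $V$ is decidable, and $U/S\cong J_0$.

Let $\lambda\mapsto\lambda'$ be an isomorphism of $\Lambda$ onto a
copy $\Lambda'$, and let $\mu\colon\Lambda*\Lambda'\to\Lambda$ send
both $\lambda$ and $\lambda'$ to $\lambda$. The kernel of $\mu$ is
freely generated by the elements $[\lambda]=\lambda'\lambda\iv$,
$\lambda\ne1$. (It acts freely on the Bass--Serre tree, and the
quotient graph has two vertices and one edge for each
$\lambda\in\Lambda$.) For a subgroup $T\le\Lambda$, let $[T]$ be
generated by all $[\lambda]$ with $\lambda\in T$. The same fact,
applied to $T$, gives $[T]=(T*T')\cap\ker\mu$.

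In $Z=(\Lambda*\Lambda')\times\Lambda$ consider the finitely
generated subgroups
$$X=(U*U')\times1,\qquad M=\{(v,\mu(v))\mid v\in V*V'\}.$$
Membership in each of them is decidable. Their intersection is
$$C=([U]\cap[V])\times1=[S]\times1.$$

Membership in the set $XM$ is decidable too. Indeed, if
$z=(w,\lambda)\in XM$, then $\lambda\in V$ and
$u=\mu(w)\lambda\iv\in U$. Having checked these two conditions,
replace $z$ by $(u,1)\iv z(\lambda,\lambda)\iv=(w_1,1)$, where
$w_1\in\ker\mu$. An equality $(w_1,1)=(x,1)(v,\mu(v))$ forces
$\mu(v)=\mu(x)=1$. So $z\in XM$ if and only if $w_1\in[U][V]$. To
check this, find the reduced word for $w_1$ in the free generators
$[\lambda]$. It has to be a word in generators with $\lambda\in U$
followed by a word in generators with $\lambda\in V$.

Let $K_1=Z*_M\tilde Z$ be the double of $Z$ along $M$, and let
$J_1=\la X,\tilde X\ra=X*_C\tilde X$. The group $K_1$ is finitely
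presented. Killing the finitely generated subgroups $\tilde X$ and
$U'\times 1$ turns $J_1$ into $U/S$, so $J_1$ covers $J_0$.

We decide membership in $J_1$ by induction on the length. An element
of $M$ lies in $J_1$ exactly when it lies in $X$. Consider a reduced
form $z_1\dots z_n$ with, say, $z_1\in Z$. By (\ref{nf}) it can lie
in $J_1$ only if $z_1\in XM$. In that case we find $x\in X$ with
$z_1\in xM$, and multiplication by $x\iv$ on the left reduces the
length.
\end{proof}

\begin{lemma}\label{cover}
There exist a torsion-free hyperbolic group $K$ and a subgroup $J\le
K$ which covers $G$ and has decidable membership problem.
\end{lemma}

\begin{proof}
In Lemma \ref{rips} the full preimage of $J$ in $\Gamma$ covers $J$,
because $N$ is finitely generated. It has decidable membership
problem if $J$ does.

Embed $G$ into a finitely presented group by Higman's theorem.
Passing to the preimage, we obtain a subgroup $J_0$ of a hyperbolic
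group $K_0$ such that $J_0$ covers $G$. Now apply Lemma \ref{member},
and pass to the preimage once more.
\end{proof}

\subsection{The groups $D$, $P$ and $H$}

Fix $J\le K$ as in Lemma \ref{cover}. Let $\Gamma,N,F$ be given by
Lemma \ref{rips} for this pair, and put $R=F\cap N$. Then $F/R\cong
J$, and membership in $N$ and in $R$ is decidable. Since $R$ is a
nontrivial normal subgroup of the malnormal subgroup $F$,
\begin{equation}\label{NR}
\mbox{the normalizer of $R$ in $\Gamma$ is $F$.}
\end{equation}

Let $D=\Gamma*_N\Gamma$, and let $A$ and $B$ be the copies of $F$ in
its two factors. Then $A\cap B=R$. Let $D'$ be a copy of $D$, with
subgroups $A',B'$. Identify $B'$ with $B$ and put
$$P=D*_BD',\qquad L=\la A,A'\ra=A*_RA'.$$
The groups $D$ and $P$ are finitely presented.

We shall use two homomorphisms. The first, $\rho\colon P\to\Gamma$,
is the identity on each of the four copies of $\Gamma$. The second is
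$$\pi\colon P\to K_A*K_B*K_{A'},$$
where the factors are copies of $K$. On $D$ it is the quotient map
$D\to D/N=K_A*K_B$, and on $D'$ it is the similar map onto
$K_{A'}*K_B$.

For $U\in\{A,B,A'\}$, the map $\rho$ takes $U$ isomorphically onto
$F$, and $\pi$ takes $U$ onto the copy $J_U\le K_U$ of $J$, with
kernel $R$. Hence $\pi$ takes $L$ onto $J_A*J_{A'}$, also with kernel
$R$. For an element $w$ of the free product, $h_U(w)$ denotes the
first syllable of $w$ if this syllable lies in $K_U$, and 1
otherwise.

Define $\phi\colon L\to G$ by killing $A'$ and mapping $A$ through
$A/R\cong J$ onto $G$, by the epimorphism of Lemma \ref{cover}. Its
kernel is the normal closure of a finite set, and $\phi(R)=1$. Let
$H$ be the group (\ref{H}). It contains $G$ as the subgroup $1\times
G$ of its second factor.

\subsection{The first properties}

\begin{lemma}\label{fp}
The group $H$ is finitely presented.
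\end{lemma}

\begin{proof}
Let $l_1,\dots,l_k$ generate $L$, and put $\hat l_i=(l_i,1)$ and
$g_i=(1,\phi(l_i))$. The group $G$ is defined by the relations
$w(g)=1$, where $w(l)=1$ runs over all relations of $L$, and by
finitely many others. To present $H$ we add finitely many more
relations: those of two copies of $P$, those saying that the $g_i$
commute with the second copy, and $l_i=\hat l_ig_i$. For each $w$ as
above, the added relations imply $w(l)=1$, $w(\hat l)=1$ and
$w(l)=w(\hat l)w(g)$. So all the relations $w(g)=1$ can be omitted.
\end{proof}

\begin{lemma}\label{into}
Let $X$ be $D$ or $P$, and let $U\le X$ be one of $A,B,A'$. Then $U$
is Frattini embedded into $X$. If the conjugacy problem in $X$ is
solvable, then one can decide whether an element of $X$ is conjugate
into $U$.
\end{lemma}

\begin{proof}
Being malnormal, $F$ is Frattini embedded into $\Gamma$. Applying
$\rho$, we get the first claim. If $x$ is conjugate to $u\in U$, then
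$\rho(x)$ is conjugate to some $f\in F$. By Lemma \ref{rips}(c) we
can check this and find such an $f$. The elements $\rho(u)$ and $f$
are then conjugate in $F$. So it suffices to check whether $x$ is
conjugate to the copy of $f$ in $U$.
\end{proof}

\section{Rigid subgroups}\label{rigid}

The definition and both lemmas of this section can be read, without
change, relative to any fixed oracle.

\begin{lemma}\label{normal}
Let $T$ be $N$ or $R$. Let $Z$ be a finitely generated group
containing $T$, in which membership in $T$ is decidable, and let
$\rho\colon Z\to\Gamma$ be a homomorphism which is the identity on
$T$. Given $u,v\in Z$ such that $u$ normalizes $T$, one can decide
whether $v=tut\iv$ for some $t\in T$.
\end{lemma}

\begin{proof}
It is necessary that $vu\iv\in T$, so assume this. For $t\in T$ both
$vu\iv$ and $tut\iv u\iv$ lie in $T$. Hence $v=tut\iv$ is equivalent
to $\rho(v)=t\rho(u)t\iv$. We may assume that $\rho(u)\ne1$.

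If $T=R$, then $\rho(u),\rho(v)\in F$ by (\ref{NR}), and by
malnormality every element conjugating one to the other lies in $F$.
So in both cases the question is whether $\rho(u)$ and $\rho(v)$ are
conjugate by an element of $N$.

If they are conjugate in $\Gamma$, the conjugators form a coset $c\la
z\ra$, where $z$ generates the centralizer of $\rho(u)$. We can find
$c$ and $z$ by Lemma \ref{hyp}. The coset meets $N$ exactly when the
image of $c$ in $K$ is a power of the image of $z$. This is decidable
by Lemma \ref{hyp} applied to $K$.
\end{proof}

\begin{df}
Let $E\le X$ be finitely generated groups, and let $E$ contain $R$ as
a normal subgroup. For $x,x'\in X$ consider the equation
\begin{equation}\label{eq}
exe'=x',\qquad e,e'\in E.
\end{equation}
We call $E$ {\em rigid} in $X$ if the following conditions hold.
\begin{enumerate}
\item[(C1)] The conjugacy problem in $X$ and the membership problems
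for $E$ and $R$ in $X$ are decidable.
\item[(C2)] Given $x'$ and an element $x$ which does not normalize
$R$, one can compute $e_0\in E$ such that $e=e_0$ in every solution
of (\ref{eq}).
\item[(C3)] Given $x'$ and an element $x\notin E$ which normalizes
$R$, one can compute $e_0\in E$ such that $e\in e_0R$ in every
solution of (\ref{eq}).
\item[(C4)] $E$ is Frattini embedded into $X$, and one can decide
whether an element of $X$ is conjugate into $E$.
\end{enumerate}
\end{df}

In (C2) and (C3) any output is correct if (\ref{eq}) has no
solutions. So an algorithm which detects this may simply return
$e_0=1$.

Under (C1) and (C2) one can decide whether $x$ normalizes $R$: fix
$1\ne r\in R$ and check whether $xrx\iv\in R$. Indeed, if $xrx\iv\in
R$, then $exe'=x$ has solutions with $e=1$ and with $e=xrx\iv$, so
$x$ normalizes $R$ by (C2).

\begin{lemma}\label{criterion}
Let $Z=X*_EY$, where $E$ is rigid in $X$ and satisfies (C1) and (C2)
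in $Y$. Suppose that some homomorphism $Z\to\Gamma$ is the identity
on $R$. Then $Y$ is Frattini embedded into $Z$, and the conjugacy
problem in $Z$ is solvable.
\end{lemma}

\begin{proof}
Consider a sequence as in Lemma \ref{mks}(a) joining two elements of
$Y$. Neighbors which are conjugate in $X$ lie in $X\cap Y=E$, so they
are conjugate in $E$ by (C4). Hence $Y$ is Frattini embedded.

Let $u,v\in Z$ be given. We may assume that they are cyclically
reduced. By Lemma \ref{mks} only two cases need to be considered.

{\bf Case 1.} Both elements lie in $X\cup Y$. Whenever one of them
lies in $X$ and is conjugate in $X$ into $E$, replace it by such a
conjugate, using (C4). If now both lie in $Y$, use the conjugacy
problem in $Y$. Otherwise one of them lies in $X$ and is not
conjugate in $X$ into $E$. By Lemma \ref{mks}(a), $u$ and $v$ are
then conjugate exactly when both lie in $X$ and are conjugate there.

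{\bf Case 2.} Both elements have the same length $n\ge2$. Let
$u=z_1\dots z_n$. Permute the syllables cyclically so that either
$z_1$ does not normalize $R$, or all $z_i$ normalize $R$ and $z_1\in
X$. By Lemma \ref{mks}(b) it suffices to decide, for each cyclic
permutation $v'=z_1'\dots z'_n$ of $v$, whether $v'=eue\iv$ for some
$e\in E$. By (\ref{nf}) this equality implies that $z_1'$ lies in the
same factor as $z_1$, and that $ez_1e'=z'_1$ for some $e'\in E$.

If $z_1$ does not normalize $R$, then (C2) leaves a single candidate
for $e$, and we test it. Otherwise (C3) gives $e\in e_0R$. The
question becomes whether $e_0\iv v'e_0=rur\iv$ for some $r\in R$.
Since $u$ normalizes $R$, Lemma \ref{normal} answers it.
\end{proof}

\section{The group $D$}\label{secD}

The subgroup $N$ is normal in $D$, and $\rho$ is injective on it. So
(\ref{NR}) gives
\begin{equation}\label{ND}
d\in D\mbox{ normalizes }R\quad\Longleftrightarrow\quad\rho(d)\in F.
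\end{equation}

\begin{lemma}\label{products}
Membership in each of the subsets $R$, $B$, $AB$, $BA$, $ABA$ of $D$
is decidable.
\end{lemma}

\begin{proof}
Let $W$ be one of these sets. We claim that $d\in W$ exactly when
$\rho(d)\in F$ and $\pi(d)\in\pi(W)$. These conditions are clearly
necessary. If they hold, choose $w\in W$ with $\pi(w)=\pi(d)$. Then
$w\iv d\in N$ and $\rho(w\iv d)\in F$, so $d\in wR\subseteq W$. The
first condition is decidable by Lemma \ref{rips}(a). The second can
be read from the normal form of $\pi(d)$ in $K_A*K_B$, because
membership in $J$ is decidable.
\end{proof}

\begin{lemma}\label{cosets}
Let $U,V\in\{A,B\}$ and $d,d'\in D$, where $d\notin U$ if $U=V$. One
can compute $u_0\in U$ such that every solution $(u,v)\in U\times V$
of $udv=d'$ has $u\in u_0R$, and has $u=u_0$ if $d$ does not
normalize $R$.
\end{lemma}

\begin{proof}
Suppose that $\rho(d)\notin F$. By Lemma \ref{rips}(b) we find
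$\rho(u)$, and hence $u$, from the equation
$\rho(u)\rho(d)\rho(v)=\rho(d')$.

Now suppose that $\rho(d)\in F$, so that $d$ normalizes $R$. If
$\pi(d)\in K_U$, then $d$ lies in the copy of $\Gamma$ containing
$U$, and so $d\in U$. Thus $U\ne V$ or $\pi(d)\notin K_U$. In either
case, multiplying $\pi(d)$ on the right by an element of $K_V$ does
not change the value of $h_U$. Therefore
$$h_U(\pi(d'))=\pi(u)\,h_U(\pi(d)).$$
This gives $\pi(u)$. If it lies in $J_U$, let $u_0$ be any preimage
of it in $U$. Otherwise there are no solutions.
\end{proof}

\begin{lemma}\label{Drigid}
The subgroup $B$ is rigid in $D$.
\end{lemma}

\begin{proof}
We first solve the conjugacy problem for cyclically reduced elements
$u,v$ of $D=\Gamma*_N\Gamma$.

If they lie in a common factor, they are conjugate exactly when
$\rho(u)$ and $\rho(v)$ are. If they have length 1 and lie in
different factors, they are not conjugate, since $\pi(u)$ and
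$\pi(v)$ are not. If, say, $u$ has length at least 2, then by Lemma
\ref{mks}(b) we have to check whether $v$ is conjugate by an element
of $N$ to a cyclic permutation of $u$. This is done by Lemma
\ref{normal} with $T=N$.

Now (C1) follows from Lemma \ref{products}, (C2) and (C3) from Lemma
\ref{cosets}, and (C4) from Lemma \ref{into}.
\end{proof}

\section{The group $P$}\label{secP}

Lengths and reduced forms in this section refer to the decomposition
$P=D*_BD'$. The results of Section \ref{secD} apply to both factors.
For a syllable $d$, let $A(d)$ be $A$ if $d\in D$ and $A'$ if $d\in
D'$. Call $q\in P$ {\em trimmed} if $q\in B$, or if $q$ has a reduced
form $d_1\dots d_n$ such that
\begin{itemize}
\item $n=1$ and $d_1\notin A(d_1)BA(d_1)$, or
\item $n\ge2$, $d_1\notin A(d_1)B$ and $d_n\notin BA(d_n)$.
\end{itemize}

\begin{lemma}\label{trim}
(a) For every $p\in P$ one can find $l_1,l_2\in L$ and a trimmed
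element $q$ such that $p=l_1ql_2$.

(b) Let $q=d_1\dots d_n$ be trimmed, $n\ge1$, and let $l,l'\in L$.
Then $lql'$ has length at least $n$, with equality only if $l\in
A(d_1)$ and $l'\in A(d_n)$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{products} we can check whether an element is
trimmed. If it is not, we can reduce its length by multiplying it on
one or both sides by elements of $A\cup A'$. Repeat this as long as
possible.

(b) Write $l=ma$, where $a\in A(d_1)$ and $m$ is empty or is a
reduced form in $A*_RA'$ whose last syllable is not in $A(d_1)$.
Symmetrically, write $l'=a'm'$ with $a'\in A(d_n)$. Since $q$ is
trimmed, the product
$$m\,(ad_1)\,d_2\dots d_{n-1}\,(d_na')\,m'$$
is a reduced form in $P$. (For $n=1$ it is $m(ad_1a')m'$.) It has
length $n$ only if $m$ and $m'$ are empty.
\end{proof}

\begin{lemma}\label{Prigid}
The subgroup $L$ is rigid in $P$.
\end{lemma}

\begin{proof}
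{\bf Condition (C1).} The conjugacy problem in $P$ is solvable by
Lemmas \ref{Drigid} and \ref{criterion}. Membership in $R\le B$ is
decided using reduced forms and Lemma \ref{products}. Let $p=l_1ql_2$
with $q$ trimmed. Then $p\in L$ if and only if $1\in LqL$. By Lemma
\ref{trim}(b) this holds exactly when $q\in B\cap L=R$.

\medskip

{\bf Conditions (C2) and (C3).} Consider an equation $lpl'=p'$, where
$p\notin L$. Write $p=l_1ql_2$ and $p'=l_3q'l_4$ with $q,q'$ trimmed.
The equation becomes $(l_3\iv ll_1)\,q\,(l_2l'l_4\iv)=q'$. Since $L$
normalizes $R$, it suffices to treat equations
$$lql'=q',\qquad q,q'\mbox{ trimmed},\quad q\notin L.$$
By Lemma \ref{trim}(b), a trimmed element is shortest in its double
coset. So we may assume that $q$ and $q'$ have the same length $n$.

Let $n=0$. Then $q\in B\setminus R$ normalizes $R$, and
$1\ne\pi(q)\in K_B$. We have $\pi(l)\pi(q)\pi(l')\in K_B$, where
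$\pi(l),\pi(l')\in K_A*K_{A'}$. Hence $\pi(l)=1$, that is, $l\in R$.

Let $n\ge1$, and let $q=d_1\dots d_n$ and $q'=d'_1\dots d'_n$ be
reduced forms. By Lemma \ref{trim}(b), every solution has $l\in
A(d_1)$ and $l'\in A(d_n)$. So we may assume that $d_i$ and $d_i'$
lie in the same factor for each $i$. Put
$$u_i=(d'_1\dots d'_i)\iv\, l\,d_1\dots d_i\qquad(0\le i\le n).$$
Then $u_0=l$, $u_n=(l')\iv$, and $u_1,\dots,u_{n-1}\in B$ by
(\ref{nf}). Moreover
\begin{equation}\label{system}
u_{i-1}d_iu_i\iv=d'_i\qquad(1\le i\le n).
\end{equation}
Lemma \ref{cosets} applies to each of these equations, because
$d_i\notin B$, and $d_1\notin A(d_1)$ when $n=1$.

Use (\ref{ND}) to check which of the $d_i$ normalize $R$. If some
$d_i$ does not, then the $i$-th equation (\ref{system}) gives a
single candidate for $u_{i-1}$, and hence a single candidate for $l$.
(If this candidate is not in $L$, there are no solutions.) If all
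$d_i$ normalize $R$, then so does $q$, and the first equation gives
$l=u_0$ modulo $R$. This proves (C2) and (C3).

\medskip

{\bf Condition (C4).} Every element of $L$ is conjugate in $L$ to an
element which is cyclically reduced in $A*_RA'$, and so also in $P$.
Suppose that a cyclically reduced element $p\in P$ is conjugate to
such an element $l$. We show how to recognize this situation from
$p$, and we show that $p$ and $l$ are conjugate in $L$ if $p\in L$.

Let $p$ have length at most 1. Then $l\in A\cup A'$ by Lemma
\ref{mks}(a), and Lemma \ref{into} decides whether $p$ is conjugate
into $A$ or into $A'$. Suppose that $p\in L$, say $p\in A$. If $l\in
A'$, then $\pi(p)\in K_A$ and $\pi(l)\in K_{A'}$ are conjugate, hence
trivial, and so $l\in R$. Thus $l\in A$ in any case, and $p$ and $l$
are conjugate in $A$ by Lemma \ref{into}.

Let $p$ have length at least 2. By Lemma \ref{mks}, after a cyclic
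permutation of $l$ we have $p=blb\iv$ with $b\in B$. As $\pi(l)$ is a
nontrivial element of $K_A*K_{A'}$, it follows that
$$\pi(b)=h_B(\pi(p)).$$
So $p$ determines the coset $bR$. Since $R\le L$, the element $p$ is
conjugate into $L$ exactly when $h_B(\pi(p))$ has a preimage $b_0\in
B$ and $b_0\iv pb_0\in L$, whichever preimage is chosen. This is
decidable. Finally, if $p\in L$, then $h_B(\pi(p))=1$, so $b\in R\le
L$.
\end{proof}

\section{The end of the proof}\label{end}

\begin{proof}[Proof of Theorem \ref{t2}]
The group $H$ is finitely presented by Lemma \ref{fp}. We apply Lemma
\ref{criterion} to $H=P*_L(P\times G)$, with the conjugacy problem in
$G$ as an oracle. This oracle also solves the word problem in $G$.

The subgroup $L$ is rigid in $P$ by Lemma \ref{Prigid}. In $Y=P\times
G$ it appears as $E=\{(l,\phi(l))\mid l\in L\}$. Since $\phi(R)=1$,
the subgroup $R$ appears as $R\times1$. The homomorphism $\rho$
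extends to $H$ by $(p,g)\mapsto\rho(p)$.

Conjugacy in $Y$ is checked in each coordinate separately. An element
$(p,g)$ lies in $E$ when $p\in L$ and $g=\phi(p)$, and it lies in
$R\times1$ when $p\in R$ and $g=1$. So $E$ satisfies (C1) in $Y$. If
$(p,g)$ does not normalize $R\times1$, then $p$ does not normalize
$R$. Projecting equation (\ref{eq}) to $P$, we see that (C2) for $L$
in $P$ implies (C2) for $E$ in $Y$.

By Lemma \ref{criterion}, the conjugacy problem in $H$ is Turing
reducible to the conjugacy problem in $G$, and $Y$ is Frattini
embedded into $H$. The direct factor $G$ is Frattini embedded into
$Y$, and therefore into $H$. This also gives the reduction in the
opposite direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
A finitely generated group with solvable conjugacy problem has
solvable word problem, so it is recursively presented, and Theorem
\ref{t2} applies. The converse was noted in the Introduction.
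\end{proof}

\begin{rk}
The word problem in $Y$ and membership in $E$ require only the word
problem in $G$. So the same embedding also preserves the Turing
degree of the word problem.
\end{rk}

\end{document}
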